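\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand\bra[1]{\langle #1|}
\newcommand\ket[1]{|#1\rangle}
\newcommand\Uq{U_q(\widehat{\mathfrak{sl}}_2)}
\newcommand\Hk{\mathcal H}
\newcommand\e{\epsilon}
\newcommand\ve{\varepsilon}

\title[Perfect vertex operators and Macdonald polynomials]{A short proof of the Macdonald polynomial formula for correlation functions of perfect vertex operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Fonseca and Zinn-Justin expressed the highest-weight to highest-weight correlation functions of the perfect vertex operators of $\Uq$, at any positive integer level, as contour integrals of a Macdonald polynomial. We prove their formula directly from Drinfeld's relations. The Macdonald difference equation is obtained by summing the residues of one rational function, so that neither parafermions nor wheel conditions are needed.
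\end{abstract}
\maketitle

\section{Introduction}
Since the work of Frenkel and Reshetikhin \cite{FR}, vertex operators of quantum affine algebras have been a basic source of solutions of the quantum Knizhnik--Zamolodchikov equation. For $\Uq$ at level $1$, their correlation functions are explicit contour integrals \cite{JM}. At level $\ell$ the closest analogues of these operators are the perfect ones, of spin $\ell/2$, whose two-point functions were found in \cite{IIJMNT}. The main result of Fonseca and Zinn-Justin \cite[\S3.1]{FZ} is an integral formula for their $2n$-point functions between highest weight vectors, with a Macdonald polynomial in the integrand. Here we give a shorter proof of it, for all levels, highest weights and $n$, including the constant (Theorems~\ref{thm:mac} and~\ref{thm:int}). The applications in \cite{FZ} to polynomial solutions and spin chains start from this formula, and we do not repeat them.

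The difficult step is to recognize a correlation function of $\ell n$ lowering currents as a Macdonald polynomial. In \cite{FZ} the currents are realized on a tensor product of $\ell$ Fock spaces, following Ding and Feigin \cite{DF1}. This realization yields a wheel condition and a leading monomial. The conclusion then comes from the theorem of Feigin, Jimbo, Miwa and Mukhin \cite{FJMM2} on polynomials satisfying a wheel condition, which rests in turn on Pieri-type formulae and a dimension count.

We use none of these tools. We insert one raising current in the correlation function and commute it through the lowering currents. The result is a rational function whose residues add up to the Macdonald difference equation. The only property of Macdonald polynomials that enters is their definition as triangular eigenfunctions. We also replace the symmetrization argument for the components of the vertex operator \cite[\S2.4]{FZ} by a computation with two $q$-commuting series.

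Several ideas have precedents. At $q=1$, Estienne and Santachiara \cite{ES}, and these authors with Bernevig \cite{EBS}, derived the Calogero--Sutherland equation for parafermionic correlators from null vectors of $W$-algebras. Ding and Feigin \cite{DF2} showed that a shifted product of two quantum parafermions generates a deformed $W$-algebra; the rational function used below is essentially a matrix element of such a product. Writing Macdonald's operator as a sum of residues is a familiar device, and half currents come from the Gauss decomposition of \cite{DFr}. Lemma~\ref{lem:rat} is standard, see \cite{En}. Lemma~\ref{lem:simple} is a variant of the eigenvalue comparison in \cite[\S2.3]{FJMM1}. The definition of the vertex operators, the statement of Lemma~\ref{lem:comp} and the final reordering of exponentials are those of \cite{FZ}. No result of \cite{FZ} is assumed.

Section~\ref{sec:vo} introduces the vertex operators and expresses their components through currents. Section~\ref{sec:corr} computes the correlation functions. The appendix, which is not used in the proof, checks that our operators are the perfect intertwiners and that they are normalized as in \cite{FZ}.

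\section{Construction of the perfect vertex operators}\label{sec:vo}
\subsection{The algebra}
Fix an integer $\ell\ge1$ and a number $0<|q|<1$ together with a square root. Put $[m]=(q^m-q^{-m})/(q-q^{-1})$ and $[m]!=[1]\cdots[m]$. In Drinfeld's presentation \cite{Dr}, $\Uq$ acts at level $\ell$ through operators $a_m$, $K=q^{a_0}$ and currents
\[
e(w)=\sum_{m\in\mathbb Z}e_mw^{-m},\qquad f(w)=\sum_{m\in\mathbb Z}f_mw^{-m}.
\]
(The currents of \cite{FZ} are ours divided by $w$.) The grading operator $d$ gives $a_m,e_m,f_m$ degree $m$, and $a_0$ gives them weights $0,2,-2$. For $m\ne0$,
\begin{equation}\label{eq:heis}
\begin{gathered}
{}[a_m,a_r]=\delta_{m,-r}\frac{[2m][\ell m]}{m},\qquad
[a_m,e(w)]=\frac{[2m]}{m}q^{-\ell|m|/2}w^me(w),\\
[a_m,f(w)]=-\frac{[2m]}{m}q^{\ell|m|/2}w^mf(w).
\end{gathered}
\end{equation}
The remaining relations are
\begin{gather}
(q^2x-y)f(x)f(y)=(x-q^2y)f(y)f(x),\label{eq:ff}\\
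(q-q^{-1})[e_m,f(w)]=(q^\ell w)^m\kappa^+(w)-(q^{-\ell}w)^m\kappa^-(w)\qquad(m\in\mathbb Z),\label{eq:ef}
\end{gather}
and \eqref{eq:ff} with $f,q$ replaced by $e,q^{-1}$. Here
\[
\kappa^\pm(w)=K^{\pm1}\exp\Big(\pm(q-q^{-1})\sum_{m>0}q^{-\ell m/2}a_{\pm m}w^{\mp m}\Big).
\]
When we reorder a product of operators, rational functions are expanded so that variables standing further right in the original product are smaller. Set
\[
\omega(x,y)=\frac{q^2x-y}{x-y},\qquad \Delta(w_1,\dots,w_N)=\prod_{i<j}\omega(w_i,w_j).
\]
Exponentiating \eqref{eq:heis} gives
\begin{equation}\label{eq:kf}
\begin{aligned}
\omega(x,y)\,\kappa^+(x)f(y)&=\omega(y,x)\,f(y)\kappa^+(x),\\
\omega(x,y)\,f(x)\kappa^-(y)&=\omega(y,x)\,\kappa^-(y)f(x).
\end{aligned}
\end{equation}

\subsection{Level \texorpdfstring{$\ell$}{l} modules}
For $0\le k\le\ell$ let $\Hk_k$ be the irreducible module of highest weight $(\ell-k)\Lambda_0+k\Lambda_1$, and let $\Hk=\bigoplus_k\Hk_k$. The eigenspaces of $d$ are finite-dimensional, and covectors are taken in the graded dual. The highest weight vector $\ket k$ is killed by $e_0$, by $f_0^{k+1}$ and by all modes of positive degree, and $a_0\ket k=k\ket k$. The dual covector $\bra k$ is killed by $f_0$ and by all modes of negative degree.

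The relations are preserved by the translation automorphism
\[
\tau:\quad e_m\mapsto e_{m-1},\quad f_m\mapsto f_{m+1},\quad a_m\mapsto a_m-\ell\delta_{m,0},\quad d\mapsto d+a_0/2 .
\]
The vector $f_0^k\ket k$ is killed by $e_1$ and $f_0$. For the action twisted by $\tau^{-1}$ it is therefore a highest weight vector, of weight $\ell-k$. By irreducibility there is a unique isomorphism $T:\Hk_k\to\Hk_{\ell-k}$ with
\begin{equation}\label{eq:T}
TxT^{-1}=\tau(x),\qquad Tf_0^k\ket k=c_k\ket{\ell-k},\qquad c_k=q^{-k(\ell-1)/2}[k]!,
\end{equation}
where for $x=d$ we allow an additive constant. The choice of $c_k$ makes $T$ play the role of $e^{\ell\beta}$ in \cite{FZ}; see Appendix~\ref{app:norm}.

\begin{lemma}\label{lem:rat}
For any covector $\xi$ and vector $v$, the series $\Delta\cdot\xi f(w_1)\cdots f(w_N)v$ is a symmetric Laurent polynomial. If $f_{-m}v=0$ for $m<r$ and $\xi f_{-m}=0$ for $m>s$, then all its exponents lie between $r$ and $s$.
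\end{lemma}
\begin{proof}
Such $r,s$ exist for reasons of degree. We work in the field $\mathbb C((w_1))\cdots((w_N))$. By \eqref{eq:ff}, the series $\prod_{i<j}(q^2w_i-w_j)\,\xi f(w_1)\cdots f(w_N)v$ is antisymmetric. Its exponents are at least $r$ in $w_N$ and at most $s+N-1$ in $w_1$, so both bounds hold in every variable. It is thus an antisymmetric Laurent polynomial, which we divide by $\prod_{i<j}(w_i-w_j)$.
\end{proof}

\subsection{The vertex operators}
The perfect vertex operator has components $\Phi_0(z),\dots,\Phi_\ell(z)$, given by
\begin{equation}\label{eq:def}
\Phi_0(z)=\phi_-(z)\phi_+(z),\qquad
[b+1]\,\Phi_{b+1}(z)=\Phi_b(z)f_0-q^{\ell-2b}f_0\Phi_b(z),
\end{equation}
where
\[
\phi_-(z)=T\exp\Big(\sum_{m>0}\frac{q^{\ell m/2}}{[2m]}a_{-m}z^m\Big),\quad
\phi_+(z)=(-z)^{a_0/2}\exp\Big(-\sum_{m>0}\frac{q^{\ell m/2}}{[2m]}a_mz^{-m}\Big).
\]
They are homogeneous: on each $\Hk_k$ we have $[d,\Phi_b(z)]=-(z\partial_z+\mathrm{const})\Phi_b(z)$. From \eqref{eq:heis} and \eqref{eq:T},
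\begin{equation}\label{eq:ope}
\begin{gathered}
\phi_+(z)f(w)=\frac{f(w)\phi_+(z)}{q^\ell w-z},\qquad
f(w)\phi_-(z)=\frac{\phi_-(z)f(w)}{w-q^\ell z},\\
\phi_+(z)\phi_-(z')=g(z,z')\,\phi_-(z')\phi_+(z),\qquad
g(z,z')=(-z)^{\ell/2}\frac{(q^2z'/z;q^4)_\infty}{(q^{2\ell+2}z'/z;q^4)_\infty},
\end{gathered}
\end{equation}
with $(x;q^4)_\infty=\prod_{m\ge0}(1-q^{4m}x)$. In particular
\begin{equation}\label{eq:exch}
(w-q^\ell z)f(w)\Phi_0(z)=(q^\ell w-z)\Phi_0(z)f(w).
\end{equation}

\subsection{Closed expression for the components}
\begin{lemma}\label{lem:comp}
For $0\le b\le\ell$, and in the sense of matrix elements,
\[
\Phi_b(z)=\alpha_b\oint\prod_{i=1}^b\frac{dw_i}{2\pi\mathrm i\,(w_i-q^\ell z)}\,\Phi_0(z)f(w_1)\cdots f(w_b),
\qquad
\alpha_b=\prod_{i=1}^b\frac{1-q^{2\ell+2-2i}}{[i]},
\]
on circles with $|w_1|<|q^{-\ell}z|$, $|w_{i+1}|<|q^2w_i|$ and $|q^\ell z|<|w_b|$.
\end{lemma}
\begin{proof}
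Consider the power series
\[
X=\sum_{m\ge0}f_{-m}u^m=\oint_{|w|>|u|}\frac{f(w)\,dw}{2\pi\mathrm i\,(w-u)},\qquad Z=X-f_0 .
\]
We must show that $\Phi_b=\alpha_b\Phi_0X^b$ at $u=q^\ell z$.

We first check convergence. By \eqref{eq:ope} and Lemma~\ref{lem:rat}, a matrix element of $\Phi_0(z)f(w_1)\cdots f(w_r)$ is a Laurent polynomial in the $w_i$ divided by $\prod_i(q^\ell w_i-z)\prod_{i<j}(q^2w_i-w_j)$. Integrating over nested circles as in the statement, we see that $\Phi_0$ times any word of length $r$ in $X$ and $f_0$ has matrix elements converging for $|u|<|q^{2r-2-\ell}z|$. This disk contains $q^\ell z$ when $r\le\ell$.

The coefficient of $x^ry^s$ in \eqref{eq:ff} is
\begin{equation}\label{eq:modes}
f_{-r}f_{1-s}+f_{-s}f_{1-r}=q^2(f_{1-r}f_{-s}+f_{1-s}f_{-r}).
\end{equation}
Multiplying by $u^{r+s-1}$ and summing over $r,s\ge1$ gives $ZX=q^2XZ$. Keeping only the positive powers of $w$ in \eqref{eq:exch}, and writing $u$ for $w$, gives
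\[
uf_0\Phi_0+(u-q^\ell z)Z\Phi_0=\Phi_0(q^\ell uX-zZ).
\]
For $b<\ell$, multiply this on the right by $X^b$ and set $u=q^\ell z$. The second term vanishes, since a covector is killed by all but finitely many terms of $Z$. Hence $q^\ell f_0\Phi_0X^b=\Phi_0(q^{2\ell}X-Z)X^b$, and
\begin{align*}
\Phi_0X^bf_0-q^{\ell-2b}f_0\Phi_0X^b
&=\Phi_0\big(X^b(X-Z)-q^{-2b}(q^{2\ell}X-Z)X^b\big)\\
&=(1-q^{2\ell-2b})\,\Phi_0X^{b+1}.
\end{align*}
The lemma follows from \eqref{eq:def} by induction on $b$.
\end{proof}

\section{Correlation functions of the perfect vertex operators}\label{sec:corr}
Fix $n\ge1$ and $0\le k\le\ell$, and put $N=\ell n$. We want to compute
\[
\Psi^{(k)}_{b_1,\dots,b_{2n}}(z_1,\dots,z_{2n})=\bra k\Phi_{b_1}(z_1)\cdots\Phi_{b_{2n}}(z_{2n})\ket k .
\]
By conservation of weight it vanishes unless $\sum_jb_j=N$.

\subsection{Correlation functions of currents}
Let $\xi=\bra kT^{2n}$. By \eqref{eq:T},
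\begin{equation}\label{eq:xi}
\xi e_m=0\quad(m<2n),\qquad \xi f_{-m}=0\quad(m\ge2n),\qquad \xi\kappa^-(w)=q^{2N-k}\xi .
\end{equation}
So by Lemma~\ref{lem:rat},
\[
G(w_1,\dots,w_N)=\Delta(w_1,\dots,w_N)\;\xi f(w_1)\cdots f(w_N)\ket k
\]
is a symmetric polynomial of degree less than $2n$ in each variable.

We recall the definition of Macdonald polynomials \cite[Ch.~VI, \S\S3--4]{M}. The operator
\[
(DF)(w)=\sum_{i=1}^N\prod_{j\ne i}\frac{tw_i-w_j}{w_i-w_j}\;F(w_1,\dots,pw_i,\dots,w_N)
\]
acts on symmetric polynomials and preserves degree. In the basis of monomial symmetric polynomials $m_\mu$ it is triangular for the dominance order. Its entries are polynomials in $p,t$, and the diagonal ones are $\ve_\mu=\sum_ip^{\mu_i}t^{N-i}$. The Macdonald polynomial $P_\mu$ is the eigenvector of the form $m_\mu+{}$lower terms. We specialize to
\[
p=q^{2\ell+2},\qquad t=q^{-2}.
\]

\begin{proposition}\label{prop:eigen}
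The polynomial $DG$ is a scalar multiple of $G$.
\end{proposition}
\begin{proof}
Add a variable $w_0$. For $0\le i\le N$, let $G_i$ be $G$ evaluated at the variables other than $w_i$, and let
\[
A_i^\pm=\prod_{0\le j\le N,\ j\ne i}\frac{t^{\pm1}w_i-w_j}{w_i-w_j}.
\]
For $0\le m<2n$ the mode $e_m$ kills both $\xi$ and $\ket k$, so
\[
\xi\,[e_m,f(w_0)\cdots f(w_N)]\,\ket k=0.
\]
Multiply by $\Delta(w_0,\dots,w_N)$ and expand the commutator by \eqref{eq:ef}. Using \eqref{eq:kf}, move each $\kappa^+$ to the right and each $\kappa^-$ to the left. The terms containing $\kappa^+(w_i)$ and $\kappa^-(w_i)$ then give $G_i$ multiplied respectively by
\[
q^k\prod_{j\ne i}\omega(w_j,w_i)=q^{2N+k}A_i^+\quad\text{and}\quad
q^{2N-k}\prod_{j\ne i}\omega(w_i,w_j)=q^{2N-k}A_i^- .
\]
After division by $q^{2N+\ell m}$ we obtain
\begin{equation}\label{eq:ward}
\sum_{i=0}^N\Big(q^kw_i^mA_i^+-q^{-k}(q^{-2\ell}w_i)^mA_i^-\Big)G_i=0\qquad(0\le m<2n).
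\end{equation}

Now consider
\[
H=\sum_{i=0}^N\left(\frac{q^kA_i^+}{u-w_i}-\frac{q^{-k}A_i^-}{u-q^{-2\ell}w_i}\right)G_i .
\]
This function is symmetric in $w_0,\dots,w_N$, so the apparent simple poles at $w_i=w_j$ cancel. By \eqref{eq:ward}, it does not change if every fraction $1/(u-x)$ is replaced by
\[
\frac{(x/u)^{2n}}{u-x}=\frac1{u-x}-\sum_{m=0}^{2n-1}\frac{x^m}{u^{m+1}} .
\]
Set $w_0=pu$, take $w_1,\dots,w_N$ generic, and regard $H$ as a rational function of $u$. Its possible poles are the following, with $1\le i\le N$.
\begin{itemize}
\item At $u=q^{-2\ell}w_i$ there is no pole, because $A_i^-$ contains the factor $t^{-1}w_i-pu=q^2(w_i-q^{2\ell}u)$.
\item At $u=w_i$ the residue is $q^k\frac{t-p}{1-p}$ times the $i$-th term of $DG$.
\item At $u=0$ only the term $i=0$ contributes, and $A_0^\pm=1$. The residue is $CG$, where $C=\frac{q^k}{1-p}-\frac{q^{-k}}{1-q^2}$.
\item At $u=\infty$ we use the second form of $H$. For $i\ge1$, $A_i^\pm$ is bounded and $G_i=O(u^{2n-1})$, so these terms are $O(u^{-2})$. In the term $i=0$ we have $A_0^\pm\to t^{\pm N}$, and $p^{2n}t^N=q^{4n}t^{-N}=q^{2n(\ell+2)}$. The residue is $-q^{2n(\ell+2)}CG$.
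\end{itemize}
The residues sum to zero, so
\[
q^k\,\frac{t-p}{1-p}\,DG=\big(q^{2n(\ell+2)}-1\big)\,C\,G .
\]
Since $t\ne p$, this proves the proposition.
\end{proof}

It remains to decide which eigenvector $G$ is. Put $k_j=k$ for $j$ even and $k_j=\ell-k$ for $j$ odd. Let $Y$ be the partition with $N$ parts in which each $j\in\{0,\dots,2n-1\}$ occurs $k_j$ times:
\[
Y=\big((2n-1)^{\ell-k},(2n-2)^k,\dots,1^{\ell-k},0^k\big).
\]
This is the staircase $Y^{(k)}_{\ell,n}$ of \cite{FZ}. The \emph{leading term} of an element of $\mathbb C((w_1))\cdots((w_N))$ is found by minimizing the exponent of $w_N$, then that of $w_{N-1}$, and so on. On partitions of a given size this order refines the dominance order, with the dominant partition leading.

\begin{proposition}\label{prop:lead}
The leading term of $G$ is $\gamma\,w^Y$, where
\[
\gamma=q^{\ell^2n(n-1)+n\binom\ell2}\big([k]!\,[\ell-k]!\big)^n .
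\]
\end{proposition}
\begin{proof}
By \eqref{eq:T}, the vectors $\eta_j=T^{-j}\ket{k_j}$ satisfy
\[
f_{-m}\eta_j=0\quad(m<j),\qquad f_{-j}^{k_j}\eta_j=c_{k_j}\eta_{j+1},\qquad \xi\eta_{2n}=1 .
\]
So the coefficient of $w^Y$ in $S=\xi f(w_1)\cdots f(w_N)\ket k$ is $(c_kc_{\ell-k})^n\ne0$.

The leading term of $\Delta$ is the constant $q^{N(N-1)}$. Hence $S$ and $G$ have the same leading exponent $\mu$, which is a partition because $G$ is symmetric. Suppose that $\mu\ne Y$, and let $r$ be the last index at which they differ. Then $\mu_r<j$, where $j=Y_r$. Since $\mu$ is a partition, $\mu_{r+1},\dots,\mu_N$ are exactly the parts of $Y$ that are smaller than $j$. Thus $f_{-\mu_{r+1}}\cdots f_{-\mu_N}\ket k$ is a multiple of $\eta_j$, and $f_{-\mu_r}$ kills it. So $w^\mu$ does not occur in $S$, a contradiction. Finally, $q^{N(N-1)}(c_kc_{\ell-k})^n=\gamma$.
\end{proof}

\begin{lemma}\label{lem:simple}
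If $\mu\ne Y$ is a partition with at most $N$ parts, then $\ve_\mu\ne\ve_Y$ as Laurent polynomials in $q$.
\end{lemma}
\begin{proof}
We have $\ve_\mu=t^N\sum_iq^{2x_i}$ with $x_i=(\ell+1)\mu_i+i$. Write $y_i$ for the corresponding numbers for $Y$. Those with $Y_i=j$ form an interval of $k_j\le\ell$ consecutive integers. If $Y_i-Y_{i'}=\delta\ge1$, then $i'-i<\ell\delta$ because $k_j+k_{j+1}=\ell$, and so $y_i-y_{i'}\ge2$. The intervals are therefore separated by gaps, and $(y_i)$ visits them in decreasing order.

If $\ve_\mu=\ve_Y$, then $(x_i)$ is a rearrangement of $(y_i)$. Since $x_{i+1}\le x_i+1$, this sequence cannot cross a gap upwards, so it also visits the intervals in decreasing order. Thus $x_i$ and $y_i$ lie in the same interval. They are congruent modulo $\ell+1$, hence equal, and $\mu=Y$.
\end{proof}

The triangular equations for $P_Y$ only require division by the differences $\ve_Y-\ve_\mu$. By the lemma, $P_Y$ can be restricted to our curve $(p,t)$, where its coefficients are rational functions of $q$.

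\begin{theorem}\label{thm:mac}
For every $0<|q|<1$, the polynomial $P_Y$ with parameters $(p,t)=(q^{2\ell+2},q^{-2})$ is well defined, and
\[
\bra kT^{2n}f(w_1)\cdots f(w_N)\ket k\prod_{i<j}\frac{w_j-q^2w_i}{w_j-w_i}=\gamma\,P_Y(w_1,\dots,w_N).
\]
\end{theorem}
\begin{proof}
The left side is $G$. By Propositions~\ref{prop:eigen} and~\ref{prop:lead} and the triangularity of $D$, we have $DG=\ve_YG$. For transcendental $q$ this eigenvalue is simple by Lemma~\ref{lem:simple}, so $G=\gamma P_Y$.

To reach all $q$, note that $e_0^kf_0^k\ket k=[k]!^2\ket k$ gives $T\ket k=c_k[k]!^{-2}e_{-1}^k\ket{\ell-k}$. Moving $T^{2n}$ to the right thus turns each coefficient of $G$ into a combination of expectation values in $\ket k$ of words in the $e_m$ and $f_m$. The relations \eqref{eq:heis} and \eqref{eq:ef} evaluate these as rational functions of $q^{1/2}$ with no poles in $0<|q|<1$. As $\gamma$ does not vanish there, $P_Y$ has no poles there either, and the identity holds throughout.
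\end{proof}

For $k=0$ we have $P_Y=w_1\cdots w_N\,P_{Y-(1^N)}$. Dividing by $w_1\cdots w_N$ gives the form stated in \cite[Theorem~3.3]{FZ}.

\subsection{The integral formula}
Let $0\le b_j\le\ell$ with $\sum_jb_j=N$, and let $\e_1\le\dots\le\e_N$ be the sequence in which each $j\in\{1,\dots,2n\}$ occurs $b_j$ times. We integrate over circles centred at $0$ such that
\begin{equation}\label{eq:cont}
\begin{gathered}
|w_j|<|q^2w_i|\quad(i<j),\\
|w_i|<|q^{-\ell}z_j|\quad(j\le\e_i),\qquad |w_i|>|q^\ell z_j|\quad(j\ge\e_i).
\end{gathered}
\end{equation}
Such circles exist when the ratios $z_{j+1}/z_j$ are small, because $b_j\le\ell$.

\begin{theorem}\label{thm:int}
Suppose that $|q^2z_j|<|z_i|$ for $i<j$ and that circles \eqref{eq:cont} exist. Then the correlation function converges, and
\begin{multline*}
\Psi^{(k)}_{b_1,\dots,b_{2n}}(z_1,\dots,z_{2n})
=\gamma\prod_{j=1}^{2n}\alpha_{b_j}(-z_j)^{k/2}
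\prod_{1\le i<j\le2n}(-z_i)^{\ell/2}\frac{(q^2z_j/z_i;q^4)_\infty}{(q^{2\ell+2}z_j/z_i;q^4)_\infty}\\
\times\oint\prod_{i=1}^N\frac{dw_i}{2\pi\mathrm i}\prod_{i<j}\frac{w_j-w_i}{w_j-q^2w_i}\;
\frac{P_Y(w_1,\dots,w_N)}{\prod_{i=1}^N\Big(\prod_{j\le\e_i}(q^\ell w_i-z_j)\prod_{j\ge\e_i}(w_i-q^\ell z_j)\Big)} .
\end{multline*}
\end{theorem}
\begin{proof}
Let $B_j=\Phi_0(z_j)\prod_{i:\,\e_i=j}f(w_i)$, with the currents in increasing order of $i$. In $\bra kB_1\cdots B_{2n}\ket k$, use \eqref{eq:ope} to move every $\phi_-$ to the left and every $\phi_+$ to the right. On the left they produce $\bra kT^{2n}$, and on the right $\prod_j(-z_j)^{k/2}\ket k$. By Theorem~\ref{thm:mac},
\[
\bra kB_1\cdots B_{2n}\ket k=
\frac{\gamma\,\Delta^{-1}P_Y\,\prod_j(-z_j)^{k/2}\prod_{i<j}g(z_i,z_j)}
{\prod_i\Big(\prod_{j\le\e_i}(q^\ell w_i-z_j)\prod_{j>\e_i}(w_i-q^\ell z_j)\Big)} ,
\]
and this expansion converges absolutely and uniformly on the circles \eqref{eq:cont}. Multiply by $\prod_j\alpha_{b_j}\prod_i(w_i-q^\ell z_{\e_i})^{-1}$ and integrate. The right side becomes the stated formula.

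On the left side, fix the ratios $w_i/z_{\e_i}$ and integrate term by term in the variables $z_{j+1}/z_j$. By homogeneity, each coefficient involves only finitely many intermediate states between consecutive $B_j$. So Lemma~\ref{lem:comp} applies to each factor, and replaces $B_j$ by $\Phi_{b_j}(z_j)$.
\end{proof}

\appendix
\section{Identification of the vertex operators}
\subsection{Intertwining relations}
On $\Hk$ the Chevalley generators are $E_1=e_0$, $F_1=f_0$, $K_1=K$, $E_0=f_1K^{-1}$, $F_0=Ke_{-1}$ and $K_0=q^\ell K^{-1}$. The coproduct sends $E_i$ to $E_i\otimes1+K_i\otimes E_i$ and $F_i$ to $F_i\otimes K_i^{-1}+1\otimes F_i$. The spin $\ell/2$ evaluation module $V_z$ has a basis $v_0,\dots,v_\ell$ with
\[
E_1v_b=[\ell-b]v_{b+1},\qquad F_1v_b=[b]v_{b-1},\qquad K_1v_b=q^{2b-\ell}v_b,
\]
and on it $E_0=q^{-\ell-2}zF_1$, $F_0=q^{\ell+2}z^{-1}E_1$, $K_0=K_1^{-1}$.

Define $\Phi_{\ell+1}$ by the recursion \eqref{eq:def}, and put $\Phi_{-1}=0$. We have $K\Phi_b=q^{\ell-2b}\Phi_bK$. So $\sum_{b=0}^\ell\Phi_b(z)\otimes v_b$ is an intertwiner $\Hk_k\to\Hk_{\ell-k}\otimes V_z$ provided that $\Phi_{\ell+1}=0$ and
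\begin{align}
q^{\ell-2b}\Phi_bf_1-f_1\Phi_b&=[b+1]\,z\,\Phi_{b+1},\label{eq:A1}\\
[\Phi_b,e_0]&=[\ell-b+1]\,K\Phi_{b-1},\label{eq:A2}\\
[\Phi_b,e_{-1}]&=[\ell-b+1]\,q^{2(\ell-b+1)}z^{-1}K^{-1}\Phi_{b-1}.\label{eq:A3}
\end{align}

For $b=0$, \eqref{eq:A1} is the constant term in $w$ of \eqref{eq:exch}. On operators $A$ of weight $h$, consider the maps $A\mapsto Af_0-q^hf_0A$ and $A\mapsto q^hAf_1-f_1A$. They commute, because $f_0f_1=q^2f_1f_0$ by \eqref{eq:modes}. This gives \eqref{eq:A1} for all $b$.

Next, \eqref{eq:heis} and \eqref{eq:T} give
\[
\phi_+(z)e(w)=(w-z)e(w)\phi_+(z),\qquad e(w)\phi_-(z)=(w-z)\phi_-(z)e(w),
\]
so $\Phi_0$ commutes with $e(w)$. This is the case $b=0$ of \eqref{eq:A2} and \eqref{eq:A3}. The general case follows by induction from \eqref{eq:def} and \eqref{eq:A1} respectively, using \eqref{eq:ef} and the identity $[b][\ell-b+1]+[\ell-2b]=[b+1][\ell-b]$.

Finally, $\Phi_{\ell+1}$ has weight $-\ell-2$ and commutes with $e_0$ by \eqref{eq:A2}. The linear maps between two eigenspaces of $d$ form a finite-dimensional $U_q(\mathfrak{sl}_2)$-module, which has no highest weight vector of negative weight. Hence $\Phi_{\ell+1}=0$. An intertwiner $\Hk_k\to\Hk_{\ell-k}\otimes V_z$ is unique up to normalization \cite[\S3.3]{IIJMNT}, so ours is the perfect vertex operator.

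\subsection{Normalization}\label{app:norm}
Changing the constants $c_k$ in \eqref{eq:T} only rescales $T$ on each $\Hk_k$, and the correlation functions depend on them through $(c_kc_{\ell-k})^n$. In \cite{FZ}, $\ket k$ is a tensor product $\ket{h_1,\dots,h_\ell}$ of level $1$ highest weight vectors, with $h_i\in\{0,1\}$ and $\sum_ih_i=k$. The operator $e^{\ell\beta}$ implements $\tau$ and raises every $h_i$ by $1$. On vectors of top degree, $f_0$ acts as
\[
\sum_{i=1}^\ell q^{i-\ell}\;1^{\otimes(i-1)}\otimes f_0\otimes K^{\otimes(\ell-i)} .
\]
Summing over the $k!$ orders in which the factors can be lowered gives
\[
e^{\ell\beta}f_0^k\ket{h_1,\dots,h_\ell}=[k]!\;q^{-\sum_ih_i(\ell-i)}\ket{1-h_1,\dots,1-h_\ell}.
\]
The product of the constants for $(h_i)$ and $(1-h_i)$ is $q^{-\binom\ell2}[k]!\,[\ell-k]!$, which is our $c_kc_{\ell-k}$. So Theorems~\ref{thm:mac} and~\ref{thm:int} compute exactly the correlation functions of \cite{FZ}.

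\end{document}
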